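\documentclass[11pt,oneside,article]{memoir}
\settypeblocksize{*}{35.5pc}{*}
\setlrmargins{*}{*}{1}
\setulmarginsandblock{1.1in}{1.4in}{*}
\checkandfixthelayout

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[only,fatsemi]{stmaryrd}
\usepackage{enumitem,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cp}{\mathbin{\fatsemi}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\cospan}{\mathbf{Cospan}}
\newcommand{\calg}{\mathbf{Cospan}\text{-}\mathbf{Alg}}
\newcommand{\hhyp}{\mathcal{H}\mathit{yp}}
\newcommand{\hypof}{\mathbf{Hyp}_{\mathtt{OF}}}
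\newcommand{\smset}{\mathbf{Set}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\kl}{\smset_{\List}}
\newcommand{\Frob}{\mathbf{Frob}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{Cospan-Algebras and the 2-Category\\ of Hypergraph Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fong and Spivak identified the 1-category of objectwise-free hypergraph categories with that of cospan-algebras, and left open whether natural transformations can be recovered on the algebra side. They can: a natural transformation is a morphism out of the cospan-algebra obtained by doubling every label.

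We prove three main theorems. First, with these 2-morphisms, cospan-algebras are biequivalent to arbitrary hypergraph categories. Second, the 2-morphisms are forced: the 2-category of hypergraph categories is the $\infty$-categorical localization of the 1-category of cospan-algebras at the maps that merge doubled labels. Third, we find the exact range of this phenomenon. It holds over every presentable base of enrichment, and with cospans replaced by a symmetric monoidal $\infty$-category $\cat P$, if and only if each object of $\cat P$ satisfies one zigzag identity.
\end{abstract}

\chapter{Introduction}

Imagine that two people have each given a meaning to the same stock of networks. For both of them, a wire carries a value and a box imposes a constraint on the wires that touch it. The first takes values in a set $X$, and the second in a set $Y$. A dictionary between them is a bijection $\theta\colon X\to Y$ that respects every box. If we draw the first person's wires solid and the second's dashed, then $\theta$ is an adapter with one wire of each kind, and the requirement looks like this:
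\begin{equation}\label{eq.picture}
\begin{tikzpicture}[baseline=-.5ex,thick,font=\small]
\node[circle,draw] (a) at (0,0) {$a$};
\foreach \t in {0,120,240}{
 \node[draw,inner sep=2pt] (n\t) at (\t:.95) {$\theta$};
 \draw (a) -- (n\t);
 \draw[dashed] (n\t) -- (\t:1.7);}
\node at (2.6,0) {$=$};
\begin{scope}[xshift=4.2cm]
\node[circle,draw] (b) at (0,0) {$a$};
\foreach \t in {0,120,240}{\draw[dashed] (b) -- (\t:1.3);}
\end{scope}
\end{tikzpicture}
\end{equation}

There is another way to say this. Let each port of each box be either solid or dashed, but do not let the choice affect which boxes exist or how they compose. In this doubled language, a bare wire with one solid end and one dashed end is a box like any other, and \eqref{eq.picture} holds automatically. To give two interpretations and a dictionary between them is to give a single interpretation of the doubled language.

Networks of this kind are the morphisms of \emph{hypergraph categories}, which go back to Carboni and Walters \cite{Car91}; see also \cite{Kis14}. Interpretations are hypergraph functors, and dictionaries are monoidal natural transformations. Spivak \cite{Spi13} described the same networks by letting cospans of finite sets act on boxes, and Fong and Spivak \cite{FS19a} proved that these \emph{cospan-algebras} form a category equivalent to that of objectwise-free hypergraph categories. Their theorem concerns 1-categories. They regard cospan-algebras as a decategorification, in which the natural transformations have been lost, and they leave open whether and how these can be restored \cite[\S2.4]{FS19a}. In this paper we answer that question.

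\subsection{Statement of main theorems}

Let $\hhyp$ be the 2-category of all small hypergraph categories, hypergraph functors, and monoidal natural transformations. A cospan-algebra is a set $\Lambda$ of labels with a lax symmetric monoidal functor $A\colon\cospan_\Lambda\to\smset$, and it determines a hypergraph category $\cat H_A$.

For a nonempty set $S$, let $S\cdot A$ be the restriction of $A$ along the projection $\Lambda\times S\to\Lambda$. It comes with a \emph{fold map} $S\cdot A\to A$. Writing $[n]=\{0,\dots,n\}$, the doubled language above is $[1]\cdot A$.

\begin{theorem}\label{thm.A}
The category $\calg$ of cospan-algebras underlies a 2-category in which the 2-morphisms between morphisms $A\to B$ are the morphisms $[1]\cdot A\to B$, with source and target given by the two inclusions $A\to[1]\cdot A$. The functor $\cat H_-$ extends to a biequivalence from this 2-category to $\hhyp$.
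\end{theorem}

One might worry that these 2-morphisms have been put in by hand. Our second theorem says that they appear as soon as we agree that giving a label a second name changes nothing.

\begin{theorem}\label{thm.B}
The functor $\cat H_-\colon\calg\to\hhyp$ is the $\infty$-categorical localization of the 1-category $\calg$ at the fold maps $[1]\cdot A\to A$.
\end{theorem}

It is natural to ask what was special about sets and cospans. Replace $\smset$ by a presentably symmetric monoidal $\infty$-category $\cat V$, such as posets, vector spaces, spaces, or spectra. Replace $\cospan$ by any small symmetric monoidal $\infty$-category $\cat P$. In Section~\ref{sec.general} we define an $\infty$-category $\Alg_{\cat P}(\cat V)$ of labeled lax $\cat P$-algebras in $\cat V$, an $\infty$-category $\Sup_{\cat P}(\cat V)$ of symmetric monoidal $\cat V$-categories supplied with $\cat P$, and a functor $\cat H_-$ between them. For $\cat P=\cospan$ and $\cat V=\smset$, these $\infty$-categories are $\calg$ and $\hhyp$.

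Say that an object $X$ satisfies the \emph{zigzag condition} if there are an object $W$ and morphisms $\eta\colon I\to X\otimes W$ and $\epsilon\colon W\otimes X\to I$ such that
\begin{equation}\label{eq.zigzag}
(\eta\otimes X)\cp(X\otimes\epsilon)=\id_X
\end{equation}
in the homotopy category. This is one of the two equations that define a dual.

\begin{theorem}\label{thm.C}
For a small symmetric monoidal $\infty$-category $\cat P$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every object of $\cat P$ satisfies the zigzag condition.
\item For every presentably symmetric monoidal $\cat V$, the functor $\cat H_-\colon\Alg_{\cat P}(\cat V)\to\Sup_{\cat P}(\cat V)$ is the localization at the fold maps $[1]\cdot A\to A$.
\item The functor $\cat H_-\colon\Alg_{\cat P}(\smset)\to\Sup_{\cat P}(\smset)$ is essentially surjective.
\end{enumerate}
When they hold, $\Map(\cat H_A,\cat H_B)\simeq\colim_{[n]\in\Delta\op}\Map([n]\cdot A,B)$ for all $A,B\in\Alg_{\cat P}(\cat V)$.
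\end{theorem}

When $\cat P$ has duals, as $\cospan$ does, the presentability of $\cat V$ can also be dropped (Corollary~\ref{cor.anyV}).

Besides \cite{FS19a}, the closest earlier work is that of Spivak, Schultz, and Rupel \cite{SSR17}. They describe traced and compact categories, as 1-categories, by cobordism-algebras, and they prove that strict functors between objectwise-free categories suffice up to biequivalence. Our Lemma~\ref{lem.strict} is a hypergraph version of the latter fact. For poset-valued algebras, a 2-dimensional adjunction with regular categories appears in \cite{CFS21}. That $\cat V$-valued algebras ought to describe enriched structures is a familiar principle; see \cite[\S2.3]{Spi26}.

Several of our methods are also borrowed. Recovering mapping spaces from cylinders is an idea of Dwyer and Kan \cite{DK80}; compare \cite[Proposition 1.3.4.7]{HA}. Our test for localizations is Hinich's key lemma \cite{Hin16,Hin24}. Proposition~\ref{prop.pairs} is modeled on Stehouwer and Steinebrunner's treatment of dagger categories \cite{SS23}. For a fixed label set and a category $\cat P$ with duals, Proposition~\ref{prop.affine} is a standard recognition principle for module categories; compare \cite[Proposition 5.29]{MNN17}, and for $\cat V=\smset$, \cite{SSR17}.

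\subsection{Plan of paper}

Section~\ref{sec.defs} recalls the definitions and the theorems of Fong and Spivak. Section~\ref{sec.props} shows how to transport hypergraph functors, and gives a description of $\hhyp$ that respects equivalence of categories. Section~\ref{sec.bieq} proves Theorems~\ref{thm.A} and~\ref{thm.B}, and Section~\ref{sec.general} proves Theorem~\ref{thm.C}. No higher category theory is used before \S\ref{sec.framings}.

\subsection{Notation and terminology}

\begin{itemize}
\item Composites are written in diagrammatic order, $f\cp g$. For a natural transformation $\theta$, we write $G\theta$ for its image under a functor $G$, and $\theta j$ for its restriction along a functor $j$.
\item Symmetric monoidal functors are strong unless called lax or strict.
\item $\kl$ is the Kleisli category of the list monad, which we identify with the category of free monoids. Concatenation is $\oplus$, the empty list is $\varnothing$, and a label $l$ also denotes a list of length one.
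\item A 2-category whose 2-morphisms are invertible is regarded as an $\infty$-category. We write $\Map$ for mapping spaces.
\item A functor $\cat C\to\cat D$ is the \emph{localization at $W$} if, for each $\infty$-category $\cat E$, restriction identifies $\Fun(\cat D,\cat E)$ with the full subcategory of $\Fun(\cat C,\cat E)$ on the functors that invert $W$.
\end{itemize}

\chapter{Basic definitions: hypergraph categories, cospan-algebras, and copies}\label{sec.defs}

Here we recall hypergraph categories (\S\ref{sec.hyp}) and cospan-algebras (\S\ref{sec.alg}), and then set up the operation of copying labels (\S\ref{sec.copy}).

\section{Hypergraph categories}\label{sec.hyp}

For a symmetric monoidal category $\cat C$, let $\Frob(\cat C)$ be the groupoid of special commutative Frobenius monoids in $\cat C$ and isomorphisms preserving all four structure maps. It is symmetric monoidal, with the usual tensor product of monoids and comonoids and with the coherence isomorphisms of $\cat C$. A symmetric monoidal functor $F\colon\cat C\to\cat D$ induces one $F_*\colon\Frob(\cat C)\to\Frob(\cat D)$ with the same coherence isomorphisms. Evaluation at $1$ identifies $\Frob(\cat C)$, up to equivalence, with the groupoid of symmetric monoidal functors $\cospan\to\cat C$ under pointwise tensor product \cite{Lac04,RSW05}.

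In these terms the definition in \cite{FS19a} reads as follows.

\begin{definition}
A \emph{hypergraph category} is a symmetric monoidal category $\cat H$ with a chosen structure $\ul X\in\Frob(\cat H)$ on each object $X$, such that $\ul{X\otimes Y}=\ul X\otimes\ul Y$ and $\ul I$ is the monoidal unit. A \emph{hypergraph functor} is a symmetric monoidal functor $F$ with $F_*\ul X=\ul{FX}$ for all $X$.
\end{definition}

A \emph{Frobenius isomorphism} $X\to Y$ is an isomorphism $\ul X\to\ul Y$ in $\Frob(\cat H)$. These form a symmetric monoidal groupoid $\Gamma(\cat H)$ with the same objects as $\cat H$. By the previous paragraph, the coherence isomorphisms of a hypergraph functor are Frobenius isomorphisms.

Hypergraph categories are compact closed, so each monoidal natural transformation between hypergraph functors is invertible. Naturality with respect to the four structure maps says that its components are Frobenius isomorphisms. Hence $\Gamma$ is a 2-functor from $\hhyp$ to monoidal groupoids.

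\section{Cospan-algebras}\label{sec.alg}

The objects of $\cospan_\Lambda$ are lists in $\Lambda$, and its morphisms are isomorphism classes of cospans of $\Lambda$-labeled finite sets. Substituting lists for labels makes $\cospan_\Lambda$ functorial in $\Lambda\in\kl$. A \emph{cospan-algebra} is a set $\Lambda$ with a lax symmetric monoidal functor $A\colon\cospan_\Lambda\to\smset$. A morphism $(f,\alpha)\colon(\Lambda,A)\to(\Lambda',B)$ consists of $f\colon\Lambda\to\Lambda'$ in $\kl$ and a monoidal natural transformation $\alpha\colon A\Rightarrow\cospan_f\cp B$.

A strict hypergraph category is \emph{objectwise-free} on $\Lambda$ if its monoid of objects is $\List(\Lambda)$. Write $\hypof$ for the category of objectwise-free hypergraph categories and \emph{strict} hypergraph functors.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FS19a}}]\label{thm.FS}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
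\item Each hypergraph category is equivalent in $\hhyp$ to an objectwise-free one.
\item There is an equivalence $\cat H_-\colon\calg\to\hypof$. The category $\cat H_A$ has objects $\List(\Lambda)$ and hom-sets $\cat H_A(x,y)=A(x\oplus y)$, with composition given by joining the two copies of the middle list. A morphism $(f,\alpha)$ acts by $f$ on objects and by $\alpha$ on hom-sets.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem.strict}
In \cite{FS19a} the morphisms of $\hypof$ are said to be all hypergraph functors, but (b) has to be read with strict ones. Indeed, $\calg$ has an initial object, namely the one-point algebra with no labels. On the other hand, let $\cat K$ be the hypergraph category with objects $\mathbb N$ and exactly one morphism between any two. Every function from the objects of a hypergraph category to $\mathbb N$ extends to a hypergraph functor into $\cat K$. So there is no initial object once all hypergraph functors are allowed. The same example shows that the biequivalence in Theorem~\ref{thm.A} cannot be improved to an equivalence of $\mathbf{Cat}$-enriched categories.
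\end{remark}

\section{Copying labels}\label{sec.copy}

Let $S$ be a nonempty set and $\pi\colon\Lambda\times S\to\Lambda$ the projection. Put
\[
S\cdot A\coloneqq(\Lambda\times S,\ \cospan_\pi\cp A).
\]
This is functorial in $S$. In particular we have the fold map $\pi\colon S\cdot A\to A$ and, for each $s\in S$, a section $j_s\colon A\to S\cdot A$. It is also functorial in $A$: the morphism $S\cdot(f,\alpha)$ sends the label $(l,s)$ to the list $f(l)$ with each entry paired with $s$, and acts on elements by $\alpha$.

The function $(l,s)\mapsto((l,s),s)$ gives a morphism $d\colon S\cdot A\to S\cdot(S\cdot A)$, and $(S\cdot-,d,\pi)$ is a comonad. Taking the co-Kleisli categories for $S=[n]$, we obtain a simplicial enrichment of $\calg$. Its hom-objects and composition are
\begin{equation}\label{eq.enrich}
M(A,B)_n\coloneqq\calg([n]\cdot A,B),\qquad (G,G')\mapsto d\cp([n]\cdot G)\cp G'.
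\end{equation}
Notice that no hypergraph category was mentioned in this construction.

\chapter{Properties of hypergraph categories}\label{sec.props}

This section has two aims. In \S\ref{sec.transport} we move hypergraph functors along isomorphisms, and in \S\ref{sec.pairs} we describe $\hhyp$ without choosing structures object by object.

\section{Transporting hypergraph functors}\label{sec.transport}

\begin{lemma}\label{lem.transport}
Let $(F,\varphi)\colon\cat H\to\cat K$ be a symmetric monoidal functor between hypergraph categories. Suppose that for each $X$ we are given an object $GX$ and an isomorphism $\theta_X\colon F_*\ul X\to\ul{GX}$ in $\Frob(\cat K)$. Then $G$ extends uniquely to a symmetric monoidal functor for which $\theta\colon F\Rightarrow G$ is monoidal natural, and this is a hypergraph functor.
\end{lemma}
\begin{proof}
We must set $Gh=\theta_X^{-1}\cp Fh\cp\theta_Y$ for $h\colon X\to Y$, and take the coherence isomorphisms to be
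\begin{equation}\label{eq.transported}
(\theta_X\otimes\theta_Y)^{-1}\cp\varphi_{X,Y}\cp\theta_{X\otimes Y}\qquad\text{and}\qquad\varphi_I\cp\theta_I.
\end{equation}
The axioms for $G$ are conjugates of those for $F$. Both $G_*\ul X$ and $\ul{GX}$ are obtained by transporting $F_*\ul X$ along $\theta_X$, so they are equal.
\end{proof}

\begin{lemma}\label{lem.strict}
Let $\cat H$ be objectwise-free on $\Lambda$, let $\cat K$ be strict, and let $F\colon\cat H\to\cat K$ be a hypergraph functor. Given Frobenius isomorphisms $\theta_l\colon Fl\to Y_l$ for $l\in\Lambda$, there is a unique pair consisting of a strict hypergraph functor $G$ with $Gl=Y_l$ and a monoidal natural transformation $\theta\colon F\Rightarrow G$ with the given components.
\end{lemma}
\begin{proof}
For $x=l_1\oplus\dots\oplus l_n$, let $\varphi_x\colon Fl_1\otimes\dots\otimes Fl_n\to Fx$ be the iterated coherence isomorphism, with $\varphi_\varnothing=\varphi_I$. Strictness of $G$ and monoidality of $\theta$ force
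\[
Gx=Y_{l_1}\otimes\dots\otimes Y_{l_n},\qquad \theta_x=\varphi_x^{-1}\cp(\theta_{l_1}\otimes\dots\otimes\theta_{l_n}).
\]
Each $\theta_x$ is a Frobenius isomorphism, so Lemma~\ref{lem.transport} applies. The associativity and unit laws for $\varphi$ give $\varphi_{x\oplus y}=(\varphi_x\otimes\varphi_y)\cp\varphi_{x,y}$. Thus the maps \eqref{eq.transported} are identities.
\end{proof}

\section{Hypergraph categories and the principle of equivalence}\label{sec.pairs}

Hypergraph structures do not transfer along equivalences of categories \cite[\S2.4]{FS19a}. The remedy is to remember only which Frobenius monoids are isomorphic to chosen ones.

A \emph{Frobenius pair} is a small symmetric monoidal category $\cat C$ with a full subgroupoid $\Phi\subseteq\Frob(\cat C)$, closed under isomorphisms and finite tensor products, such that every object of $\cat C$ carries at least one structure in $\Phi$. A morphism of pairs is a symmetric monoidal functor $F$ with $F_*\Phi\subseteq\Phi'$, and a 2-morphism is any monoidal natural transformation. For a hypergraph category $\cat H$, let $\Phi_{\cat H}$ consist of the Frobenius monoids isomorphic to some $\ul X$.

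\begin{proposition}\label{prop.pairs}
The 2-functor $\cat H\mapsto(\cat H,\Phi_{\cat H})$ is a biequivalence from $\hhyp$ to the 2-category of Frobenius pairs.
\end{proposition}
\begin{proof}
It is bijective on 2-morphisms by definition. If $F_*\Phi_{\cat H}\subseteq\Phi_{\cat K}$, we may choose isomorphisms $F_*\ul X\to\ul{GX}$, and Lemma~\ref{lem.transport} shows that $F$ is isomorphic to a hypergraph functor.

Now let $(\cat C,\Phi)$ be a pair. Let $\cat H$ have the members of $\Phi$ as objects, and all morphisms between their carriers as morphisms. It inherits a symmetric monoidal structure from $\Frob(\cat C)$ and $\cat C$. Equipping each object with its own Frobenius structure makes it a hypergraph category. The forgetful functor $\cat H\to\cat C$ is a symmetric monoidal equivalence under which $\Phi_{\cat H}$ corresponds to $\Phi$, so it is an equivalence of pairs.
\end{proof}

\begin{corollary}\label{cor.equiv}
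A hypergraph functor $F\colon\cat H\to\cat K$ is an equivalence in $\hhyp$ iff it is fully faithful and each object of $\cat K$ is Frobenius isomorphic to some $FX$.
\end{corollary}
\begin{proof}
The condition says that $F$ is a symmetric monoidal equivalence and $F_*\colon\Phi_{\cat H}\to\Phi_{\cat K}$ is essentially surjective. This is what it means to be an equivalence of pairs.
\end{proof}

\chapter{Cospan-algebras and hypergraph categories are biequivalent}\label{sec.bieq}

We prove Theorem~\ref{thm.A} in \S\ref{sec.2cells}. In \S\ref{sec.framings} we establish a general localization result, which will be used twice, and in \S\ref{sec.forced} we deduce Theorem~\ref{thm.B}.

\section{Natural transformations as morphisms of algebras}\label{sec.2cells}

Using Theorem~\ref{thm.FS}(b), we identify morphisms of cospan-algebras with strict hypergraph functors.

\begin{proposition}\label{prop.nerve}
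The simplicial set $M(A,B)$ of \eqref{eq.enrich} is isomorphic to the nerve of the groupoid of strict hypergraph functors $\cat H_A\to\cat H_B$ and monoidal natural transformations. These isomorphisms respect identities and composition.
\end{proposition}
\begin{proof}
The functor $\pi\colon\cat H_{[n]\cdot A}\to\cat H_A$ is fully faithful. Hence between two lists with the same image under $\pi$ there is a unique morphism lying over the identity. These morphisms form transformations
\[
\kappa_{st}\colon j_s\Rightarrow j_t\qquad\text{and}\qquad\kappa\colon\pi\cp j_0\Rightarrow\id.
\]
They are natural and monoidal, and $\kappa_{st}\cp\kappa_{tu}=\kappa_{su}$, because each of these equations holds after applying the faithful functor $\pi$. To a morphism $G\colon[n]\cdot A\to B$ assign the $n$-simplex with vertices $j_s\cp G$ and edges $G\kappa_{st}$. This is a simplicial map.

An $n$-simplex of the nerve amounts to strict functors $F_0,\dots,F_n$ and monoidal transformations $\tau_s\colon F_0\Rightarrow F_s$ with $\tau_0=\id$. If it is assigned to $G$, then $G\kappa\colon\pi\cp F_0\Rightarrow G$ is monoidal and has component $(\tau_s)_l$ at the label $(l,s)$. By the uniqueness in Lemma~\ref{lem.strict}, the simplex determines $G$.

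Conversely, given a simplex, apply Lemma~\ref{lem.strict} to $\pi\cp F_0$ and the Frobenius isomorphisms $\theta_{(l,s)}\coloneqq(\tau_s)_l$. We get a strict functor $G$ and a transformation $\theta\colon\pi\cp F_0\Rightarrow G$. The transformations $\theta j_s\colon F_0\Rightarrow j_s\cp G$ and $\tau_s$ agree on labels, so uniqueness gives $j_s\cp G=F_s$ and $\theta j_s=\tau_s$. Since $\pi\kappa_{0s}=\id$, naturality of $\theta$ with respect to $\kappa_{0s}$ reads $\tau_0\cp G\kappa_{0s}=\tau_s$. So our simplex is the one assigned to $G$.

The identity $\pi\colon[n]\cdot A\to A$ goes to the constant simplex at the identity functor. For composition, take $G\colon[n]\cdot A\to B$ and $G'\colon[n]\cdot B\to C$, and put $\widetilde G=d\cp([n]\cdot G)$. Then $\widetilde G\cp\pi=G$ and $j_s\cp\widetilde G=j_s\cp G\cp j_s$. Write $*$ for horizontal composition. The transformations $\widetilde G\kappa_{st}$ and $(G\kappa_{st})*\kappa_{st}$ are parallel and have the same image under $\pi$, so they are equal. Applying $G'$ gives $(\widetilde G\cp G')\kappa_{st}=(G\kappa_{st})*(G'\kappa_{st})$, as required.
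\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
By Proposition~\ref{prop.nerve}, the enrichment \eqref{eq.enrich} is a 2-category whose 2-morphisms are the morphisms $[1]\cdot A\to B$. Moreover, $\cat H_-$ extends to a 2-functor to $\hhyp$ that is fully faithful on hom-categories. Taking $\theta_l=\id$ in Lemma~\ref{lem.strict}, we see that every hypergraph functor $\cat H_A\to\cat H_B$ is isomorphic to a strict one. So $\cat H_-$ is an equivalence on hom-categories. It is essentially surjective by Theorem~\ref{thm.FS}.
\end{proof}

We can also recover the picture \eqref{eq.picture}. Given $(f,\alpha),(g,\beta)\colon A\to B$ and elements $\theta_l\in B(fl\oplus gl)$, let $\theta_x\in B(fx\oplus gx)$ be their monoidal product along a list $x$.

\begin{corollary}
The 2-morphisms $(f,\alpha)\Rightarrow(g,\beta)$ correspond to the families $(\theta_l)_{l\in\Lambda}$ such that, for every list $x$ and every $a\in A(x)$,
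\begin{itemize}
\item joining $\alpha(a)$ to $\theta_x$ along $fx$ gives $\beta(a)$, and
\item joining $\beta(a)$ to $\theta_x$ along $gx$ gives $\alpha(a)$.
\end{itemize}
\end{corollary}
\begin{proof}
A monoidal transformation between the two strict functors is a family of this form that is natural. As $A(x)=\cat H_A(\varnothing,x)=\cat H_A(x,\varnothing)$, the two conditions express naturality for morphisms out of and into $\varnothing$. The morphisms for which naturality holds include the identities, and are closed under $\cp$ and $\oplus$. This suffices, since any $h\colon x\to y$ equals $(x\oplus\widehat h)\cp(\mathtt{cap}_x\oplus y)$, where $\widehat h\colon\varnothing\to x\oplus y$ is its name.
\end{proof}

\section{Framings}\label{sec.framings}

A cospan-algebra may be thought of as a hypergraph category with a chosen family of generators. We now show that forgetting such a choice is always a localization.

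Let $\Mon$ be the $\infty$-category of monoids in spaces. The free monoid on a set $\Lambda$ is the discrete monoid $\List(\Lambda)$, so $\kl$ is a full subcategory of $\Mon$, closed under coproducts. Let $\cat X$ be any $\infty$-category and $\Phi\colon\cat X\to\Mon$ any functor.

\begin{definition}
A \emph{framing} of $H\in\cat X$ is a set $\Lambda$ with a morphism $u\colon\List(\Lambda)\to\Phi(H)$ that is surjective on $\pi_0$. Let $\Fr(\Phi)$ be the full subcategory of the comma $\infty$-category $\kl\downarrow\Phi$ on the framed objects $(\Lambda,H,u)$, and let $p\colon\Fr(\Phi)\to\cat X$ be the projection.
\end{definition}

For $A=(\Lambda,H,u)$ and $B=(\Lambda',K,v)$ we have
\begin{equation}\label{eq.map}
\Map(A,B)\simeq\Map(H,K)\times_{\Phi(K)^\Lambda}\List(\Lambda')^\Lambda.
\end{equation}
Put $S\cdot A=(\Lambda\times S,H,\pi\cp u)$, with its evident fold map to $A$. By \eqref{eq.map}, the fold map is a cartesian lift of $\pi\colon\Lambda\times S\to\Lambda$ for the projection to $\kl$. The same is true in $\calg$. Therefore any equivalence over $\kl$ will respect fold maps and the cosimplicial objects $[\bullet]\cdot A$.

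\begin{proposition}\label{prop.framing}
The functor $p$ is the localization of $\Fr(\Phi)$ at the fold maps $[1]\cdot A\to A$, and
\[
\Map(pA,pB)\simeq\colim_{[n]\in\Delta\op}\Map([n]\cdot A,B).
\]
\end{proposition}
\begin{proof}
By \eqref{eq.map}, the map $q\colon\Map(A,B)\to\Map(pA,pB)$ is a pullback of $\List(\Lambda')^\Lambda\to\Phi(K)^\Lambda$. The latter is surjective on $\pi_0$ because $v$ is, so $q$ is too. Applying \eqref{eq.map} to $[n]\cdot A$ shows that $\Map([n]\cdot A,B)$ is the $(n+1)$-fold fiber power of $\Map(A,B)$ over $\Map(pA,pB)$. In other words, $\Map([\bullet]\cdot A,B)$ is the \v Cech nerve of $q$. The colimit formula follows.

Let $W$ be the class of morphisms inverted by $p$; it contains the fold maps. We claim that a functor $T$ inverting the fold maps $[1]\cdot A\to A$ inverts all of $W$. If $a,b\colon A\to B$ satisfy $pa\simeq pb$, the previous paragraph gives $h\colon[1]\cdot A\to B$ with $j_0\cp h\simeq a$ and $j_1\cp h\simeq b$. Both $Tj_0$ and $Tj_1$ are inverse to $T\pi$, so $Ta\simeq Tb$. Now for $w\in W$, use the surjectivity of $q$ to lift an inverse of $pw$ to some $w'$. Then $T(w\cp w')$ and $T(w'\cp w)$ are homotopic to identities, which proves the claim.

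It remains to show that $p$ is the localization at $W$. We use the following form of Hinich's key lemma \cite{Hin16,Hin24}: it suffices that, for each $n$ and each $\sigma\colon[n]\to\cat X$, the $\infty$-category $\cat R_\sigma$ of lifts of $\sigma$ along $p$ be weakly contractible. (Under this hypothesis $p$ identifies the Rezk nerve of $(\Fr(\Phi),W)$ with the complete Segal space of $\cat X$, and the former presents the localization by \cite[Theorem 3.8]{MG19}.)

Write $\sigma=(H_0\to\dots\to H_n)$. Then $\cat R_\sigma$ is the full subcategory of $\Fun([n],\Mon)_{/\sigma\cp\Phi}$ on those objects that are framings at every level. Coproducts in this slice are computed levelwise, and a binary coproduct of framings is a framing. So $\cat R_\sigma$ has binary coproducts.

It is also nonempty. Choose a framing $\List(\Lambda_i)\to\Phi(H_i)$ for each $i$, for instance with $\Lambda_i=\pi_0\Phi(H_i)$. Left Kan extend it along $\{i\}\subseteq[n]$, and take the coproduct over $i$. At level $k$ the result is a map $\List(\Lambda_0+\dots+\Lambda_k)\to\Phi(H_k)$, which is a framing.

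Fixing $R\in\cat R_\sigma$, the natural maps $R'\to R'+R\leftarrow R$ connect the identity functor of $\cat R_\sigma$ to a constant functor. Hence $\cat R_\sigma$ is weakly contractible.
\end{proof}

\section{The 2-morphisms are forced}\label{sec.forced}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Consider $\Gamma\colon\hhyp\to\Mon$, the functor of Frobenius isomorphisms from \S\ref{sec.hyp}. For a cospan-algebra $A$, the inclusion of objects $\List(\Lambda)\to\Gamma(\cat H_A)$ is a framing, and it is strictly natural in $A$. This defines a functor $E\colon\calg\to\Fr(\Gamma)$ over $\kl$ with $E\cp p=\cat H_-$. By Proposition~\ref{prop.framing}, it is enough to prove that $E$ is an equivalence.

By \eqref{eq.map}, $\Map(EA,EB)$ is the following groupoid. An object is a triple $(F,f,\theta)$, where $F\colon\cat H_A\to\cat H_B$ is a hypergraph functor, $f\colon\Lambda\to\List(\Lambda')$ is a function, and $\theta_l\colon Fl\to fl$ are Frobenius isomorphisms. Morphisms exist only between triples with the same $f$, and are the monoidal natural transformations that commute with the $\theta_l$. The functor $E$ sends a strict functor $G$ to $(G,G|_\Lambda,\id)$. Lemma~\ref{lem.strict} says exactly that each triple admits a morphism to just one triple of this form, and just one such morphism. So $E$ is fully faithful.

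Now let $(\Lambda,\cat H,u)$ be framed. By Theorem~\ref{thm.FS} we may assume that $\cat H=\cat H_B$ for some $(\Lambda',B)$. Then $u$ is determined up to homotopy by a function $f\colon\Lambda\to\List(\Lambda')$. Put $A=(\Lambda,\cospan_f\cp B)$. The morphism $(f,\id)$ gives a fully faithful functor $\cat H_A\to\cat H_B$. Since $u$ is a framing, this functor is an equivalence in $\hhyp$ by Corollary~\ref{cor.equiv}. It carries the framing of $EA$ to $u$, so $E$ is essentially surjective.
\end{proof}

\chapter{Other wiring theories and other bases}\label{sec.general}

Our remaining task is Theorem~\ref{thm.C}. After giving the definitions (\S\ref{sec.supplies}), we embed algebras among framed supplied categories (\S\ref{sec.embed}). We then show that the zigzag condition is sufficient (\S\ref{sec.suff}) and necessary (\S\ref{sec.nec}) for this embedding to be an equivalence, and finish with examples (\S\ref{sec.ex}).

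\section{Supplies and algebras}\label{sec.supplies}

Fix a presentably symmetric monoidal $\infty$-category $\cat V$, and let $\cat Q=\CAlg(\mathrm{Pr}^{\mathrm L})_{\cat V/}$. For $\cat M\in\cat Q$ and $x\in\cat M$, let $\Hom(x,-)\colon\cat M\to\cat V$ be right adjoint to $-\otimes x$. The object $x$ is \emph{atomic} if $\Hom(x,-)$ preserves colimits and tensors by objects of $\cat V$. A set of objects \emph{generates} $\cat M$ if it does so under colimits and such tensors. Equivalently, the functors $\Hom(x,-)$ for $x$ in the set are jointly conservative.

We record a $\cat V$-category by its copresheaves, together with the corepresentable ones among them. Reutter and Zetto \cite{RZ25} show that this description is equivalent to the usual ones, compatibly with tensor products. We take it as our definition.

\begin{definition}
A \emph{symmetric monoidal $\cat V$-category} $\cat H$ is an object $\cat M\in\cat Q$ with an essentially small full subcategory $\cat M_0$ of atomic objects, which generates $\cat M$ and is closed under equivalences and finite tensor products. A morphism is a morphism in $\cat Q$ that preserves these subcategories. The underlying symmetric monoidal $\infty$-category is $\cat H_0\coloneqq\cat M_0\op$, and the hom-objects are $\cat H(X,Y)\coloneqq\Hom(Y,X)$.
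\end{definition}

For $\cat V=\smset$ this is the $(2,1)$-category of symmetric monoidal categories, with $\cat M=\Fun(\cat H,\smset)$ under Day convolution.

Now fix a small symmetric monoidal $\infty$-category $\cat P$. The space $\Map(\cat P,\cat H_0)$ of symmetric monoidal functors is a commutative monoid under pointwise tensor product. Proposition~\ref{prop.pairs} suggests the following definition, whose name we borrow from \cite{FS19b}.

\begin{definition}
A \emph{$\cat P$-supply} on $\cat H$ is a union of components $\Phi\subseteq\Map(\cat P,\cat H_0)$, closed under finite tensor products, such that each object of $\cat H_0$ is equivalent to a finite tensor product of objects $\phi(c)$ with $\phi\in\Phi$ and $c\in\cat P$. Let $\Sup_{\cat P}(\cat V)$ be the $\infty$-category of pairs $(\cat H,\Phi)$ and those morphisms that carry $\Phi$ into $\Phi'$. We also write $\Phi\colon\Sup_{\cat P}(\cat V)\to\Mon$ for the functor $(\cat H,\Phi)\mapsto\Phi$.
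\end{definition}

A $\cospan$-supply on an ordinary symmetric monoidal category is a Frobenius pair. Thus $\Sup_{\cospan}(\smset)\simeq\hhyp$ by Proposition~\ref{prop.pairs}.

We turn to algebras. The functor $\Map(\cat P,-)$, from small symmetric monoidal $\infty$-categories to $\Mon$, is accessible and preserves limits, so it has a left adjoint. Let $\cat P_\Lambda$ be the value of this adjoint at $\List(\Lambda)$; it is functorial in $\Lambda\in\kl$. Concretely, $\cat P_\Lambda$ is the coproduct of copies $\iota_l\colon\cat P\to\cat P_\Lambda$ for $l\in\Lambda$, and is the filtered colimit of the finite products of these copies. Hence each of its objects and morphisms is equivalent to a finite tensor product of ones coming from the $\iota_l$.

For $\cat P=\cospan$, the natural map $\List(\Lambda)\to\Frob(\cospan_\Lambda)$ is adjoint to a natural equivalence $\cat P_\Lambda\simeq\cospan_\Lambda$, since a labeled cospan splits according to its labels.

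For a small symmetric monoidal $\infty$-category $\cat C$, let $\cat N_{\cat C}=\Fun(\cat C,\cat V)\in\cat Q$ under Day convolution. Let $y\colon\cat C\op\to\cat N_{\cat C}$ be the symmetric monoidal Yoneda functor, so that $\Hom(yc,n)\simeq n(c)$. We use three standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item For $\cat M\in\cat Q$, restriction along $y$ identifies morphisms $\cat N_{\cat C}\to\cat M$ in $\cat Q$ with symmetric monoidal functors $\cat C\op\to\cat M$ \cite[\S4.8.1]{HA}. The morphism $\cat N_{\cat C}\to\cat N_{\cat C'}$ induced by $\cat C\to\cat C'$ has restriction as its right adjoint.
\item Commutative algebras in $\cat N_{\cat C}$ are lax symmetric monoidal functors $\cat C\to\cat V$ \cite{Gla16}, \cite[\S2.2.6]{HA}.
\item The assignment $(\cat N,A)\mapsto(\cat N\to\Mod_A(\cat N))$, for $\cat N\in\cat Q$ and $A\in\CAlg(\cat N)$, is a map of cocartesian fibrations over $\cat Q$ that preserves cocartesian morphisms. On each fiber it is a fully faithful functor $\CAlg(\cat N)\to\cat Q_{\cat N/}$. The right adjoint of the latter sends $f\colon\cat N\to\cat M$ to $g(1)$, where $g$ is right adjoint to $f$ \cite[\S4.8.5]{HA}.
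\end{enumerate}

\begin{definition}
Let $\Alg_{\cat P}(\cat V)\to\kl$ be the cocartesian fibration classified by $\Lambda\mapsto\CAlg(\cat N_{\cat P_\Lambda})$.
\end{definition}

By (D1) and (D2), this is also a cartesian fibration. An object is a lax symmetric monoidal functor $A\colon\cat P_\Lambda\to\cat V$, and a morphism is a Kleisli map $k$ with a monoidal transformation $A\Rightarrow\cat P_k\cp B$. In particular $\Alg_{\cospan}(\smset)\simeq\calg$. As before, the fold map $S\cdot A\to A$ is the cartesian lift of $\pi$.

\section{From algebras to supplied categories}\label{sec.embed}

\begin{proposition}\label{prop.embed}
For any $\cat P$ and $\cat V$, taking free modules defines a fully faithful functor $\Alg_{\cat P}(\cat V)\to\Fr(\Phi)$ over $\kl$.
\end{proposition}

We define $\cat H_-$ to be the composite of this functor with $p\colon\Fr(\Phi)\to\Sup_{\cat P}(\cat V)$. The proposition will follow from a description of $\Fr(\Phi)$.

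\begin{lemma}\label{lem.T}
Over $\kl$, the $\infty$-category $\Fr(\Phi)$ is equivalent to the full subcategory of $\kl\times_{\cat Q}\Fun([1],\cat Q)$ on those pairs $(\Lambda,\ f\colon\cat N_{\cat P_\Lambda}\to\cat M)$ for which the right adjoint $g$ of $f$ is conservative and preserves colimits and $\cat V$-tensors.
\end{lemma}
\begin{proof}
By adjunction, a morphism $u\colon\List(\Lambda)\to\Map(\cat P,\cat H_0)$ is the same as a symmetric monoidal functor $F\colon\cat P_\Lambda\to\cat H_0$, with $u(l)=\iota_l\cp F$. The only supply for which $u$ can be a framing is the union of the components that $u$ meets. This union is a supply iff $F$ is essentially surjective, and it is preserved by every morphism compatible with the maps $u$. So $\Fr(\Phi)$ is the $\infty$-category of triples $(\Lambda,\cat H,F)$ with $F$ essentially surjective.

By (D1), the composite $\cat P_\Lambda\op\to\cat M_0\subseteq\cat M$ corresponds to a morphism $f\colon\cat N_{\cat P_\Lambda}\to\cat M$ with $f(yc)=Fc$. The subcategory $\cat M_0$ is recovered as the essential image of $y\cp f$, and every commutative square between such morphisms $f$ preserves it. Thus $\Fr(\Phi)$ is the full subcategory on those $(\Lambda,f)$ for which the objects $f(yc)$ are atomic and generate $\cat M$.

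Finally, we have
\begin{equation}\label{eq.g}
\Hom(f(yc),m)\simeq(gm)(c).
\end{equation}
The evaluation functors on $\cat N_{\cat P_\Lambda}$ are jointly conservative and preserve colimits and $\cat V$-tensors. So the $f(yc)$ are all atomic iff $g$ preserves colimits and $\cat V$-tensors, and they generate iff $g$ is conservative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.embed}]
Pull back the map in (D3) along $\Lambda\mapsto\cat N_{\cat P_\Lambda}$. The result preserves cocartesian morphisms and is fully faithful on fibers, so it is fully faithful. The forgetful functor $\Mod_A(\cat N)\to\cat N$ is conservative and preserves colimits and $\cat V$-tensors. Hence the image lies in the subcategory of Lemma~\ref{lem.T}.
\end{proof}

By \eqref{eq.g}, the hom-objects of $\cat H_A$ are
\begin{equation}\label{eq.homs}
\cat H_A(Fx,Fz)\simeq(A\otimes yx)(z),\qquad\text{and in particular}\qquad\cat H_A(I,Fz)\simeq A(z).
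\end{equation}

\section{The zigzag condition is sufficient}\label{sec.suff}

\begin{lemma}\label{lem.dual}
If every object of $\cat P$ satisfies the zigzag condition, then $yc\in\cat N_{\cat P_\Lambda}$ is dualizable for every $c\in\cat P_\Lambda$.
\end{lemma}
\begin{proof}
Dualizable objects are closed under tensor products, so we may assume that $c$ is in the image of some $\iota_l$. The zigzag condition is preserved by symmetric monoidal functors. It is also unchanged on passing to the opposite category: exchange $\eta$ and $\epsilon$, and reverse the order of the tensor factors. Therefore $X=yc$ satisfies it in the homotopy category of $\cat N_{\cat P_\Lambda}$, which is closed symmetric monoidal.

Let $X^*$ be the internal hom from $X$ to the unit, with evaluation $\mathrm{ev}\colon X^*\otimes X\to I$. Write $\epsilon=(e\otimes X)\cp\mathrm{ev}$ with $e\colon W\to X^*$, and put $\eta'=\eta\cp(X\otimes e)$. Then \eqref{eq.zigzag} says that $(\eta'\otimes X)\cp(X\otimes\mathrm{ev})=\id_X$. The other zigzag $t=(X^*\otimes\eta')\cp(\mathrm{ev}\otimes X^*)$ satisfies
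\[
(t\otimes X)\cp\mathrm{ev}=\big(X^*\otimes((\eta'\otimes X)\cp(X\otimes\mathrm{ev}))\big)\cp\mathrm{ev}=\mathrm{ev}.
\]
So $t=\id$ by the universal property of $X^*$.
\end{proof}

\begin{proposition}\label{prop.affine}
If every object of $\cat P$ satisfies the zigzag condition, then $\Alg_{\cat P}(\cat V)\to\Fr(\Phi)$ is an equivalence.
\end{proposition}
\begin{proof}
Only essential surjectivity remains. Let $f\colon\cat N\to\cat M$ and $g$ be as in Lemma~\ref{lem.T}, where $\cat N=\cat N_{\cat P_\Lambda}$, and put $A=g(1)$. Consider the projection map
\[
\rho_n\colon A\otimes n\to g(fn),\qquad n\in\cat N.
\]
If $n$ has a dual $n^*$, then $\rho_n$ is an equivalence, since for every $n'$ it induces the composite
\[
\Map(n',A\otimes n)\simeq\Map(n'\otimes n^*,A)\simeq\Map(fn'\otimes(fn)^*,1)\simeq\Map(n',g(fn)).
\]
By Lemma~\ref{lem.dual} this applies to the generators $yc$. The class of $n$ for which $\rho_n$ is an equivalence is closed under colimits and $\cat V$-tensors, because $f$ and $g$ preserve both. So every $\rho_n$ is an equivalence.

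The counit in (D3) is a morphism $\bar f\colon\Mod_A(\cat N)\to\cat M$ under $\cat N$. Its right adjoint $\bar g$ lifts $g$, and hence is conservative and preserves colimits. The unit of $\bar f\dashv\bar g$ at the free module $A\otimes n$ is $\rho_n$. Free modules generate all modules under colimits, so the unit is an equivalence. Thus $\bar f$ is fully faithful with a conservative right adjoint, and is therefore an equivalence.
\end{proof}

\section{The zigzag condition is necessary}\label{sec.nec}

The idea is to adjoin a new morphism $X\to I$. In a category that comes from an algebra, this morphism must be obtained by bending the wires of a morphism out of $I$, and doing so produces a zigzag.

\begin{proposition}\label{prop.nec}
If $\cat H_-\colon\Alg_{\cat P}(\smset)\to\Sup_{\cat P}(\smset)$ is essentially surjective, then every object of $\cat P$ satisfies the zigzag condition.
\end{proposition}
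\begin{proof}
Let $\cat C$ be a strict symmetric monoidal category equivalent to the homotopy category of $\cat P$, and fix $X\in\cat C$. Let $h\colon\cat C\to\Fun(\cat C\op,\smset)$ be the Yoneda embedding, and let
\[
B=\coprod_{k\geq0}(hX)^{\otimes k}/\Sigma_k
\]
be the free commutative monoid on $hX$ for Day convolution. Define a symmetric monoidal category $\cat D$ with the objects of $\cat C$, and with $\cat D(U,U')$ the set of natural transformations $hU\to B\otimes hU'$. Composition and monoidal product use the multiplication of $B$; that is, $\cat D$ is a full subcategory of the Kleisli category of $B\otimes-$.

Each morphism of $\cat D$ has a degree $k$, and degrees add under $\cp$ and $\otimes$. In particular, isomorphisms have degree $0$. The morphisms of degree $0$ form a copy of $\cat C$, and those of degree $1$ from $U$ to $U'$ form the set $\cat C(U,X\otimes U')$. Give $\cat D$ the supply generated by the functor $j\colon\cat P\to\cat C\subseteq\cat D$.

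Suppose that this supplied category is equivalent to $\cat H_A$. We obtain an essentially surjective functor $F\colon\cat P_\Lambda\to\cat D$ for which each $\iota_l\cp F$ is isomorphic to a pointwise tensor power of $j$. It follows that $F$ sends every morphism to one of degree $0$. By \eqref{eq.homs} and the formula for Day convolution,
\[
\cat D(Fx,Fz)\cong\int^{w}A(w)\times\pi_0\Map_{\cat P_\Lambda}(w\otimes x,z).
\]
Here the class of $(a,c)$ is the morphism $(a\otimes Fx)\cp Fc$, with $a$ regarded as a morphism $I\to Fw$.

Choose $x$ and $z$ with $Fx\cong X$ and $Fz\cong I$. Conjugating by these isomorphisms, we find that every morphism $X\to I$ in $\cat D$ has the form $(\eta\otimes X)\cp\epsilon$, for some $\eta\colon I\to W$ and some $\epsilon\colon W\otimes X\to I$ of degree $0$. Apply this to the morphism of degree $1$ given by $\id_X\in\cat C(X,X\otimes I)$. Then $\eta$ has degree $1$, so it is a morphism $I\to X\otimes W$ in $\cat C$. Written out in $\cat C$, the factorization is $\id_X=(\eta\otimes X)\cp(X\otimes\epsilon)$.
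\end{proof}

The pieces are now in place.

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Assume (i). Proposition~\ref{prop.affine} identifies $\Alg_{\cat P}(\cat V)$ with $\Fr(\Phi)$ over $\kl$, so Proposition~\ref{prop.framing} gives (ii) and the formula for mapping spaces. Localizations are essentially surjective, so (ii) implies (iii). Finally, (iii) implies (i) by Proposition~\ref{prop.nec}.
\end{proof}

\section{Arbitrary bases, and examples}\label{sec.ex}

Let $\cat W$ be any symmetric monoidal $\infty$-category, made small by enlarging the universe if necessary. Let $\cat V$ be its presheaves under Day convolution. As usual, a $\cat W$-category is a $\cat V$-category with representable hom-objects, and a $\cat W$-valued algebra is a $\cat V$-valued one with representable values. These define full subcategories $\Sup_{\cat P}(\cat W)$ and $\Alg_{\cat P}(\cat W)$.

\begin{corollary}\label{cor.anyV}
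If every object of $\cat P$ is dualizable, then $\cat H_-\colon\Alg_{\cat P}(\cat W)\to\Sup_{\cat P}(\cat W)$ is the localization at the fold maps, and mapping spaces are given by the formula in Theorem~\ref{thm.C}.
\end{corollary}
\begin{proof}
By \eqref{eq.homs} we have $\cat H_A(Fx,Fz)\simeq\cat H_A(I,F(x^*\otimes z))\simeq A(x^*\otimes z)$. So $A$ takes values in $\cat W$ iff $\cat H_A$ is a $\cat W$-category. The equivalence of Proposition~\ref{prop.affine} therefore restricts, and we apply Proposition~\ref{prop.framing} with $\cat X=\Sup_{\cat P}(\cat W)$.
\end{proof}

\begin{example}
With $\cat P=\cospan$ we obtain enriched hypergraph categories over any base, such as posets, vector spaces, or topological spaces. Over the $\infty$-category of spaces we obtain a notion of hypergraph $\infty$-category, together with its description by cospan-algebras. Here one may prefer to keep the isomorphisms between cospans, and take $\cat P$ to be the resulting $(2,1)$-category. Theorem~\ref{thm.C} covers both choices.
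\end{example}

\begin{example}
Let $\cat P$ be the category of oriented 1-dimensional cobordisms. A $\cat P$-supply on an ordinary symmetric monoidal category is a class of dualizable objects, closed under isomorphisms and finite tensor products, such that every object is isomorphic to $X\otimes Y^*$ with $X$ and $Y$ in the class. This is how a traced category sits inside its Int construction \cite{JSV96}. Here Theorem~\ref{thm.C} is a 2-dimensional counterpart of \cite[Theorem A]{SSR17}.
\end{example}

\begin{example}
The zigzag condition is strictly weaker than having duals. Let $\cat P$ be the full subcategory of complex representations of $\mathrm{SL}_3$ on the tensor powers of the standard representation $X$. The dual $X^*\cong\bigwedge^2X$ is not a tensor power of $X$. It is a retract of $W=X\otimes X$, however, which gives \eqref{eq.zigzag} for $X$, and hence for all its powers.
\end{example}

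\begin{example}
The condition fails for finite sets and bijections. It also fails for $\mathbf{FinSet}\op$, the theory of commutative comonoids, which has no morphism $0\to1+n$. So lax algebras on these theories do not account for all symmetric monoidal categories, or for all those that supply comonoids. This does not rule out descriptions by other operads, such as the acyclic wiring diagrams of \cite{PSV21}.
\end{example}

\begin{thebibliography}{MNN17}

\bibitem[Car91]{Car91} A. Carboni. Matrices, relations, and group representations. \emph{J. Algebra} 136 (1991).

\bibitem[CFS21]{CFS21} t. clingman, B. Fong, and D. I. Spivak. Regular calculi I: graphical regular logic. arXiv:2109.14123.

\bibitem[DK80]{DK80} W. G. Dwyer and D. M. Kan. Function complexes in homotopical algebra. \emph{Topology} 19 (1980).

\bibitem[FS19a]{FS19a} B. Fong and D. I. Spivak. Hypergraph categories. \emph{J. Pure Appl. Algebra} 223 (2019), 4746--4777. arXiv:1806.08304.

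\bibitem[FS19b]{FS19b} B. Fong and D. I. Spivak. Supplying bells and whistles in symmetric monoidal categories. arXiv:1908.02633.

\bibitem[Gla16]{Gla16} S. Glasman. Day convolution for $\infty$-categories. \emph{Math. Res. Lett.} 23 (2016).

\bibitem[HA]{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Hin16]{Hin16} V. Hinich. Dwyer--Kan localization revisited. \emph{Homology Homotopy Appl.} 18 (2016). arXiv:1311.4128.

\bibitem[Hin24]{Hin24} V. Hinich. Key lemma and universal localization. arXiv:2410.19431.

\bibitem[JSV96]{JSV96} A. Joyal, R. Street, and D. Verity. Traced monoidal categories. \emph{Math. Proc. Cambridge Philos. Soc.} 119 (1996).

\bibitem[Kis14]{Kis14} A. Kissinger. Finite matrices are complete for (dagger-)hypergraph categories. arXiv:1406.5942.

\bibitem[Lac04]{Lac04} S. Lack. Composing PROPs. \emph{Theory Appl. Categ.} 13 (2004).

\bibitem[MG19]{MG19} A. Mazel-Gee. The universality of the Rezk nerve. \emph{Algebr. Geom. Topol.} 19 (2019). arXiv:1510.03150.

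\bibitem[MNN17]{MNN17} A. Mathew, N. Naumann, and J. Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.} 305 (2017).

\bibitem[PSV21]{PSV21} E. Patterson, D. I. Spivak, and D. Vagner. Wiring diagrams as normal forms for computing in symmetric monoidal categories. arXiv:2101.12046.

\bibitem[RSW05]{RSW05} R. Rosebrugh, N. Sabadini, and R. F. C. Walters. Generic commutative separable algebras and cospans of graphs. \emph{Theory Appl. Categ.} 15 (2005).

\bibitem[RZ25]{RZ25} D. Reutter and M. Zetto. Enriched $\infty$-categories as marked module categories. arXiv:2501.07697.

\bibitem[Spi13]{Spi13} D. I. Spivak. The operad of wiring diagrams: formalizing a graphical language for databases, recursion, and plug-and-play circuits. arXiv:1305.0297.

\bibitem[Spi26]{Spi26} D. I. Spivak. Compositional dynamics in learning and mechanics. arXiv:2606.28984.

\bibitem[SS23]{SS23} L. Stehouwer and J. Steinebrunner. Dagger categories via anti-involutions and positivity. arXiv:2304.02928.

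\bibitem[SSR17]{SSR17} D. I. Spivak, P. Schultz, and D. Rupel. String diagrams for traced and compact categories are oriented 1-cobordisms. \emph{J. Pure Appl. Algebra} 221 (2017), 2064--2110.

\end{thebibliography}
\end{document}
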